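\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{\mathfrak{Re}}}
\renewcommand{\Im}{\operatorname{\mathfrak{Im}}}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[Zeta at its local extrema: a short proof]{A short proof of the expansion for the second moment of zeta at its local extrema}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hughes, Lugmayer and Pearce-Crump refined a theorem of Conrey and Ghosh by finding, on the Riemann Hypothesis, a complete asymptotic expansion for the sum of $|\zeta(\frac12+it)|^2$ over its local maxima.

We give a short proof, based on the positivity of the real part of the logarithmic derivative of $\zeta(s)\zeta(1-s)$ to the right of the critical line. The same argument yields a main term in closed form with error $O(T^{1/2+\varepsilon})$.
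\end{abstract}

\maketitle

\section{Background}

Let $\gamma\leq\gamma^+$ run over consecutive ordinates of the non-trivial zeros of $\zeta(s)$, and put
\[
M(T)=\sum_{0<\gamma\leq T}\max_{\gamma\leq t\leq\gamma^+}\left|\zeta\left(\frac12+it\right)\right|^2 .
\]
In 1985 Conrey and Ghosh \cite{CG85} deduced from the Riemann Hypothesis that
\[
M(T)\sim\frac{e^2-5}{4\pi}\,T(\log T)^2 .
\]

The summands are the maxima of $Z(t)^2$, where $Z$ is Hardy's function. On the Riemann Hypothesis $Z$ has just one stationary point between neighbouring positive zeros (see Edwards \cite[\S8.3]{Edw} and Hall \cite{Hall}), and hence
\[
M(T)=\int_0^T|Z(t)Z'(t)|\,dt+O(T^\varepsilon).
\]
This connection is due to Conrey and Ghosh \cite{CG89}. Milinovich \cite{Mil} used its analogue for higher powers to bound the higher moments.

Conrey and Ghosh evaluate $M(T)$ by integrating
\begin{equation}\label{eq:old}
\frac{Z_1'}{Z_1}(s)\zeta(s)\zeta(1-s),\qquad\text{where }\ Z_1(s)=\zeta'(s)-\frac12\frac{\chi'}{\chi}(s)\zeta(s),
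\end{equation}
around a rectangle that straddles the critical line. Here $\chi$ is defined by $\zeta(s)=\chi(s)\zeta(1-s)$. Y{\i}ld{\i}r{\i}m \cite{Yil} and Kobayashi \cite{Kob} extended this method to the zeros of higher derivatives of $Z$.

Hughes, Lugmayer and Pearce-Crump \cite{HLP} obtained all the lower order terms of $M(T)$, and Pearce-Crump \cite{PC} did the same for several first moments. The proof in \cite{HLP} also starts from \eqref{eq:old}. It needs the number and position of the zeros of $Z_1$ off the critical line, a partial fraction formula for $Z_1'/Z_1$, and a stationary phase lemma from \cite{Gon,KY}. It also evaluates two further main terms, one by Ingham's mean value theorem and one by Perron's formula, which turn out to cancel. The proof below needs none of these ingredients.

\section{Results}

Write $\zeta(1+u)=u^{-1}+\gamma_0-\gamma_1u+\cdots$. For $k\geq1$ let
\[
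P(s)=-\frac{\zeta'}{\zeta}(s),\qquad F_k(s)=-P'(s)P(s)^{k-1}\zeta(s)^2,
\]
and define $c_{k,\ell}$ by the Laurent expansion
\[
\frac{F_k(s)}{s}=\sum_{\ell=0}^\infty c_{k,\ell}(s-1)^{-k-3+\ell}.
\]
Our aim is a simple proof of the main theorem of \cite{HLP}.

\begin{theorem}[Hughes, Lugmayer and Pearce-Crump]\label{thm:main}
Suppose that the Riemann Hypothesis holds, and put $L=\log\frac{T}{2\pi}$. For each fixed $N\geq0$, as $T\to\infty$,
\[
M(T)=\frac{T}{2\pi}\sum_{n=-2}^{N}\frac{\alpha_n}{L^n}+O_N\left(\frac{T}{L^{N+1}}\right),
\]
with
\begin{gather*}
\alpha_{-2}=\frac{e^2-5}{2},\qquad \alpha_{-1}=5-e^2-10\gamma_0+2e^2\gamma_0,\\
\alpha_0=12\gamma_1-4e^2\gamma_1-5+e^2+10\gamma_0-2e^2\gamma_0-4\gamma_0^2,
\end{gather*}
and, when $n\geq1$,
\[
\alpha_n=\sum_{k=n}^\infty\frac{2^{k+1}c_{k,n+2}}{(k-n)!}+(n-1)!\sum_{k=1}^\infty\frac{2^{k+1}}{(k-1)!}\sum_{j=0}^{\min\{k,n-1\}}\binom kj c_{k,j+2}.
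\]
\end{theorem}

A remark in \cite{HLP} predicts that a closed form for the main term would come with an error $O(T^{1/2+\varepsilon})$, and leaves the problem of finding one open. One more residue calculation settles this.

\begin{theorem}\label{thm:closed}
Suppose that the Riemann Hypothesis holds. For every $\varepsilon>0$,
\[
M(T)=\int_2^{T/2\pi}D(x)\,dx+O_\varepsilon\left(T^{1/2+\varepsilon}\right),
\]
where
\[
D(x)=2\min_{\sigma>1}\left(\zeta(\sigma)^2x^{\sigma-1}\right)-\frac52(\log x+2\gamma_0)^2+6\gamma_0^2+12\gamma_1 .
\]
\end{theorem}

\section{Overview of the paper}

We work with
\[
G(s)=\zeta(s)\zeta(1-s)=\chi(1-s)\zeta(s)^2\qquad\text{and}\qquad H(s)=\frac{G'}{G}(s).
\]
Section \ref{sec:lemmas} contains two lemmas. The first says that $\Re H>0$ to the right of the critical line. The second says that $\chi(1-s)$ acts on a Dirichlet series like twice the kernel of Perron's formula.

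Theorem \ref{thm:main} is proved in Section \ref{sec:proof}. By the first lemma the principal value of $\log H$ is holomorphic to the right of the critical line. On the line its imaginary part is $\pm\pi/2$, according to the sign of $ZZ'$, so that
\[
\int|Z(t)Z'(t)|\,dt=-\frac1\pi\Im\int G'(s)\log H(s)\,ds .
\]
This identity replaces \eqref{eq:old} and is the main simplification. The path can be moved into the half-plane of absolute convergence without crossing any singularity, and there is no left-hand side of a rectangle to evaluate. A geometric series and the second lemma then give the main term. The geometric series, the residues of $F_k(s)x^s/s$ and the final integration by parts are shared with \cite{HLP}. Our estimates are uniform in $k$, which justifies the summation over $k$.

Section \ref{sec:closed} deduces Theorem \ref{thm:closed}, and Section \ref{sec:data} checks it against the data in \cite{HLP}.

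\section{Preliminary Lemmas}\label{sec:lemmas}

From now on the Riemann Hypothesis is assumed. Write $s=\sigma+it$, fix $0<\varepsilon<1/8$, and put $c=1+\varepsilon$. The letter $C$ denotes a large constant that may change from one occurrence to the next. All constants may depend on $\varepsilon$, but never on $k$.

We use the following textbook facts. Let $\omega(s)$ be the logarithmic derivative, with respect to $s$, of
\begin{equation}\label{eq:chi}
\chi(1-s)=2(2\pi)^{-s}\Gamma(s)\cos\frac{\pi s}{2},
\end{equation}
so that $H=\omega-2P$. For $0\leq\sigma\leq2$ and $t\geq1$, Stirling's formula gives
\begin{gather}
\chi(1-s)=e^{-i\pi/4}\left(\frac{t}{2\pi}\right)^{\sigma-1/2}e^{it\log(t/2\pi e)}\left(1+O\left(\frac1t\right)\right),\label{eq:stirling}\\
\omega(s)=\log\frac{t}{2\pi}+O\left(\frac1t\right),\qquad\omega'(s)\ll\frac1t.\label{eq:omega}
\end{gather}
The number of ordinates in $(0,t]$ is asymptotic to $\frac{t}{2\pi}\log t$. For $\sigma\leq2$ and $|s-1|\geq\varepsilon$,
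\begin{equation}\label{eq:RH}
\begin{aligned}
\zeta(s),\ \zeta'(s)&\ll(|t|+2)^{\varepsilon/4}&&(\sigma\geq\tfrac12),\\
P(s),\ P'(s)&\ll\log(|t|+2)&&(\sigma\geq\tfrac12+\varepsilon).
\end{aligned}
\end{equation}
See \cite[\S14.2 and Theorem 9.6(A)]{Tit}; the bounds for the derivatives follow from Cauchy's estimate. Finally, since $G(\frac12+it)=Z(t)^2$, we have
\begin{equation}\label{eq:line}
H(\tfrac12+it)=-2i\,\frac{Z'}{Z}(t).
\end{equation}

The first lemma is a variant of the well-known positivity of $\Re(\xi'/\xi)$ (see Lagarias \cite{Lag}). Its second assertion is classical \cite[\S8.3]{Edw}.

\begin{lemma}\label{lem:positive}
There is a $t_0$ such that
\[
\Re H(s)\geq\frac{\sigma-1/2}{t}\qquad\text{for }\ \tfrac12<\sigma\leq2,\ t\geq t_0 .
\]
Beyond $t_0$, the function $Z'/Z$ decreases strictly between consecutive zeros of $Z$.
\end{lemma}

\begin{proof}
Riemann's $\xi$-function satisfies $\xi(s)^2=\xi(s)\xi(1-s)=g(s)G(s)$, where
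\[
g(s)=\frac{s^2(1-s)^2}{4\sqrt\pi}\,\Gamma\left(\frac s2\right)\Gamma\left(\frac{1-s}2\right).
\]
Thus $H=2\xi'/\xi-g'/g$. On the critical line $g$ is real, so $\Re(g'/g)=0$ there. Stirling's formula gives $(g'/g)'\ll1/t$, and therefore $\Re(g'/g)(s)\ll(\sigma-\frac12)/t$. On the other hand, the Hadamard product for $\xi$ gives
\[
\Re\frac{\xi'}{\xi}(s)=\sum_\gamma\frac{\sigma-\frac12}{(\sigma-\frac12)^2+(t-\gamma)^2}\gg\left(\sigma-\tfrac12\right)\frac{\log t}{t},
\]
on keeping only the terms with $0<\gamma\leq t$. This proves the inequality.

By \eqref{eq:line}, $\Re H$ vanishes on the critical line away from the zeros of $Z$, and at such points $2(Z'/Z)'=-H'=-\partial_\sigma\Re H\leq-1/t$.
\end{proof}

The second lemma is essentially the one in Atkinson's treatment of the mean square of zeta; see \cite{Atk} and \cite[\S7.4]{Tit}. We include the proof.

\begin{lemma}\label{lem:kernel}
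If $n$ is a positive integer and $x\geq2$ is not an integer, then
\[
\frac1{2\pi i}\int_{c-2\pi ix}^{c+2\pi ix}\left(\chi(1-s)-\frac{2x^s}{s}\right)\frac{ds}{n^s}\ll\frac{x^{c-1/2}}{n^c}\left(1+\frac1{|\log(x/n)|}\right).
\]
\end{lemma}

\begin{proof}
We show that, within the stated error, each of $\chi(1-s)$ and $2x^s/s$ contributes $2$ if $n<x$ and $0$ if $n>x$. For $2x^s/s$ this is Perron's discontinuous integral \cite[Chapter 17]{Dav}, whose error is $O(x^{c-1}n^{-c}/|\log(x/n)|)$.

Let $n>x$. By conjugation we need only consider $t\geq0$. The range $t\leq1$ and the error term in \eqref{eq:stirling} contribute $O(x^{c-1/2}n^{-c})$. What remains is a constant multiple of
\[
n^{-c}\int_1^{2\pi x}\frac{t^{c-1/2}}{\log(2\pi n/t)}\,d\left(e^{it\log(t/2\pi en)}\right).
\]
The fraction is positive and increasing, so integration by parts gives the bound.

Let $n<x$. By \eqref{eq:chi},
\[
\chi(1-s)=-\frac{4\pi^2}{s(s+1)}\,\chi\bigl(1-(s+2)\bigr).
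\]
On the lines $|t|=2\pi x$, this extends the bound $\chi(1-s)\ll x^{\sigma-1/2}$ from $0\leq\sigma\leq2$ to all $\sigma\leq2$, with the same constant. Since $|\chi|=1$ on the critical line, it also gives $\chi(1-s)\ll(2\pi)^{2m}/(2m-1)!$ on $\sigma=\frac12-2m$, for $m=1,2,\dots$. We may therefore move the path to $\sigma=-\infty$. The horizontal lines contribute
\[
\ll\int_{-\infty}^cx^{\sigma-1/2}n^{-\sigma}\,d\sigma=\frac{x^{c-1/2}}{n^c\log(x/n)},
\]
and the poles at $s=0,-2,-4,\dots$ contribute
\[
2\sum_{j=0}^\infty\frac{(-1)^j(2\pi n)^{2j}}{(2j)!}=2\cos2\pi n=2.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Setting up the proof}

Let $T$ be large, and put $X=T/2\pi$ and $T_0=2\pi\sqrt X$. By Lemma \ref{lem:positive}, on each gap $[\gamma,\gamma^+]$ beyond $t_0$ the function $Z^2$ rises from $0$ to its maximum and then falls back to $0$. The maximum therefore equals $\int_\gamma^{\gamma^+}|ZZ'|\,dt$. There are $O(T^{1/2}L)$ gaps that start in $(0,T_0]$ or contain $T$, and by \eqref{eq:RH} the maximum on each is $O(T^{\varepsilon/2})$. Hence
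\begin{equation}\label{eq:variation}
M(T)=\int_{T_0}^T|Z(t)Z'(t)|\,dt+O\left(T^{1/2+\varepsilon}\right).
\end{equation}

Consider $G'\log H$, with the principal logarithm, on the rectangle $\frac12\leq\sigma\leq c$, $T_0\leq t\leq T$. By Lemma \ref{lem:positive} it is holomorphic inside, and continuous up to the boundary except possibly at the finitely many zeros and poles of $H$ on the critical line. At a zero of $H$ we have $G'=GH=0$. A pole of $H$ is a multiple zero of $G=\chi(1-s)\zeta^2$, so again $G'=0$. As $\log H$ grows only logarithmically near these points, $G'\log H$ extends continuously to the closed rectangle, and Cauchy's theorem applies to it.

On the critical line $G'(s)\,ds=2ZZ'\,dt$, while $\arg H=-\frac\pi2\operatorname{sgn}(ZZ')$ by \eqref{eq:line}. Consequently
\begin{equation}\label{eq:key}
\int_{T_0}^T|Z(t)Z'(t)|\,dt=-\frac1\pi\Im\int_{1/2+iT_0}^{1/2+iT}G'(s)\log H(s)\,ds .
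\end{equation}

\subsection{Moving the Cauchy integral}

Since $|z\log z|\ll1+|z|^2$ for $\Re z\geq0$, the estimates \eqref{eq:stirling}--\eqref{eq:RH} give
\[
G'\log H\ll|G|+|GH^2|=|\chi(1-s)|\left(|\zeta|^2+|\omega\zeta+2\zeta'|^2\right)\ll T^{1/2+2\varepsilon}
\]
throughout the rectangle. In particular, $T$ need not be kept away from any zeros. Move the path in \eqref{eq:key} to $\sigma=c$ and integrate by parts. On this line $\zeta$, $P$ and $P'$ are bounded, so $G\ll t^{1/2+\varepsilon}$ and $|H|\asymp L$, and the boundary terms are also $O(T^{1/2+2\varepsilon})$. With \eqref{eq:variation}, this gives
\begin{equation}\label{eq:right}
M(T)=\frac1\pi\Im\int_{c+iT_0}^{c+iT}G(s)\frac{H'}{H}(s)\,ds+O\left(T^{1/2+2\varepsilon}\right).
\end{equation}

\begin{remark}
We have $H=2Z_1/\zeta$, so $H'/H=Z_1'/Z_1-\zeta'/\zeta$. In \cite{HLP} the contribution of $\zeta'/\zeta$ is computed and then cancelled against a weighted second moment of zeta. Neither quantity arises in \eqref{eq:right}.
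\end{remark}

Put $s=c+2\pi ix$, where $\sqrt X\leq x\leq X$. From $H=\omega-2P$ and \eqref{eq:omega},
\[
\zeta(s)^2\frac{H'}{H}(s)=\frac{-2P'(s)\zeta(s)^2}{\log x-2P(s)}+O\left(\frac1x\right)=\sum_{k=1}^\infty\left(\frac2{\log x}\right)^kF_k(s)+O\left(\frac1x\right),
\]
and the geometric series converges uniformly. Define
\[
I_k(x)=\frac1{2\pi i}\int_{c-2\pi ix}^{c+2\pi ix}\chi(1-s)F_k(s)\,ds .
\]
Then $I_k'(x)$ is the value of $2\Re\bigl(\chi(1-s)F_k(s)\bigr)$ at $s=c+2\pi ix$, so \eqref{eq:right} becomes
\begin{equation}\label{eq:sumI}
M(T)=\sum_{k=1}^\infty\int_{\sqrt X}^X\left(\frac2{\log x}\right)^kI_k'(x)\,dx+O\left(T^{1/2+2\varepsilon}\right).
\end{equation}

\subsection{Calculating the main terms}

Let
\begin{equation}\label{eq:R}
R_k(x)=\Res_{s=1}F_k(s)\frac{x^s}{s}=x\sum_{j=-2}^k\frac{c_{k,j+2}}{(k-j)!}(\log x)^{k-j}.
\end{equation}
We have $|F_k|\leq C^k$ both on the line $\sigma=c$ and on the circle $|s-1|=\frac14$. Hence, for $x\geq2$ and $\ell\leq k+2$,
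\begin{equation}\label{eq:trivial}
I_k'(x)\ll C^kx^{1/2+\varepsilon},\qquad R_k'(x)\ll C^kx^{1/4},\qquad c_{k,\ell}\ll C^k .
\end{equation}

\begin{lemma}\label{lem:IR}
Uniformly for $k\geq1$ and $x\geq2$,
\[
I_k(x)=2R_k(x)+O\left(x^{1/2+3\varepsilon}(C\log x)^k\right).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:trivial} we may suppose that $x$ is half an odd integer. The Dirichlet coefficients $b_k(n)$ of $F_k$ are the convolution of $\Lambda\log$, $k-1$ copies of $\Lambda$, and the divisor function $d$. Since $\sum_{m\mid n}\Lambda(m)=\log n$, they satisfy $0\leq b_k(n)\leq d(n)(\log n)^{k+1}$. Multiplying Lemma \ref{lem:kernel} by $b_k(n)$ and summing over $n$ gives
\[
I_k(x)-\frac1{\pi i}\int_{c-2\pi ix}^{c+2\pi ix}F_k(s)\frac{x^s}s\,ds\ll x^{1/2+\varepsilon}F_k(c)+x^{1/2}\sum_{x/2<n<2x}\frac{b_k(n)}{|x-n|},
\]
which is within the stated error. Now move the path to $\sigma=\frac12+\varepsilon$. The only pole crossed is $s=1$, and it contributes $2R_k(x)$. On the three new sides, $F_k\ll x^\varepsilon(C\log x)^k$ by \eqref{eq:RH}, and the integral of $|x^s/s|$ is $O(x^{1/2+\varepsilon}\log x)$.
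\end{proof}

We now replace $I_k$ by $2R_k$ in \eqref{eq:sumI}. As is customary with such series (compare \cite{KY}), we split the sum at $K=L/\log L$, for which $L^K=X$ and $C^K=X^{o(1)}$. The weight $(2/\log x)^k$ is monotonic and at most $(4/L)^k$. For $k\leq K$, integration by parts and Lemma \ref{lem:IR} show that the replacement costs $O(C^kX^{1/2+3\varepsilon})$. For $k>K$ it costs $O((C/L)^kX^{3/2+\varepsilon})$, by \eqref{eq:trivial}. Summing these two geometric series, we arrive at
\begin{equation}\label{eq:sumR}
M(T)=\sum_{k=1}^\infty2^{k+1}\int_{\sqrt X}^X\frac{R_k'(x)}{(\log x)^k}\,dx+O\left(T^{1/2+4\varepsilon}\right).
\end{equation}

\subsection{Identifying the coefficients}

For $j\geq-2$ put
\[
A_j=\sum_{k\geq\max\{1,j\}}\frac{2^{k+1}c_{k,j+2}}{(k-j)!},\qquad B_j=\sum_{k\geq\max\{1,j\}}\frac{k\,2^{k+1}c_{k,j+2}}{(k-j)!}.
\]
By \eqref{eq:trivial}, both series are dominated by $\sum_{k\geq j}C^k/(k-j)!=e^CC^j$. So we may integrate by parts in \eqref{eq:sumR}, insert \eqref{eq:R}, sum over $k$ first, and truncate the sum over $j$. The result is
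\[
M(T)=X\sum_{j=-2}^N\frac{A_j}{L^j}+\sum_{j=-2}^{N-1}B_j\int_{\sqrt X}^X\frac{dx}{(\log x)^{j+1}}+O_N\left(\frac X{L^{N+1}}\right).
\]
Within the same error, the integral is $X(L-1)$ if $j=-2$ and $X$ if $j=-1$. If $j\geq0$, repeated integration by parts shows that it is $X\sum_{n=j+1}^N\frac{(n-1)!}{j!}L^{-n}$. This gives an expansion of the required shape, with
\[
\alpha_{-2}=A_{-2},\qquad\alpha_{-1}=A_{-1}+B_{-2},\qquad\alpha_0=A_0+B_{-1}-B_{-2},
\]
and
\[
\alpha_n=A_n+(n-1)!\sum_{j=0}^{n-1}\frac{B_j}{j!}\qquad(n\geq1).
\]
The last formula is the one in Theorem \ref{thm:main}, because $\frac{k}{j!\,(k-j)!}=\frac1{(k-1)!}\binom kj$.

To evaluate the first three coefficients, put $\eta=\gamma_0^2+2\gamma_1$. Then
\begin{equation}\label{eq:laurent}
u\zeta(1+u)=\exp\left(\gamma_0u-\tfrac12\eta u^2+\cdots\right),\qquad P(1+u)=u^{-1}-\gamma_0+\eta u+\cdots,
\end{equation}
and multiplying out gives
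\[
u^{k+3}F_k(1+u)=1+(3-k)\gamma_0u+\left(\tfrac12(k-1)(k-4)\gamma_0^2+2(k-3)\gamma_1\right)u^2+\cdots .
\]
The three coefficients displayed are $c_{k,0}$, $c_{k,0}+c_{k,1}$ and $c_{k,1}+c_{k,2}$. The series for $e^2$ therefore gives
\begin{align*}
\alpha_{-2}&=\sum_{k=1}^\infty\frac{2^{k+1}c_{k,0}}{(k+2)!}=\frac{e^2-5}2,\\
\alpha_{-1}+2\alpha_{-2}&=\sum_{k=1}^\infty\frac{2^{k+1}(c_{k,0}+c_{k,1})}{(k+1)!}=(2e^2-10)\gamma_0,\\
\alpha_0+\alpha_{-1}&=\sum_{k=1}^\infty\frac{2^{k+1}(c_{k,1}+c_{k,2})}{k!}=(12-4e^2)\gamma_1-4\gamma_0^2 .
\end{align*}
These equations yield the stated values, and Theorem \ref{thm:main} is proved. \qed

\section{Proof of Theorem \ref{thm:closed}}\label{sec:closed}

Let $x$ be large, and put $f(s)=\zeta(s)^2x^{s-1}$ and $h=f'/f=\log x-2P$. On the circle $|s-1|=\frac14$ we have $|2P|<\log x$, so
\begin{equation}\label{eq:density}
\sum_{k=1}^\infty\frac{2^{k+1}R_k'(x)}{(\log x)^k}=\frac1{\pi i}\oint_{|s-1|=1/4}\frac{h'}{h}(s)f(s)\,ds .
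\end{equation}
The same inequality shows that $h$ has winding number zero on the circle. Its only pole inside is the simple pole at $s=1$, so it has exactly one zero there. On $(1,\infty)$ the function $h$ increases from $-\infty$, and $h(\frac54)>0$. The zero is therefore the point where $f$ attains its minimum on $(1,\infty)$, and the residue of $fh'/h$ there is that minimum.

At $s=1+u$, with $\lambda=\log x+2\gamma_0$, \eqref{eq:laurent} gives
\[
f=\frac1{u^2}+\frac\lambda u+\left(\frac{\lambda^2}2-\eta\right)+\cdots,\qquad\frac{h'}h=-\frac1u-\frac\lambda2+\left(2\eta-\frac{\lambda^2}4\right)u+\cdots,
\]
so the residue at $s=1$ is $3\eta-\frac54\lambda^2$. Thus \eqref{eq:density} equals $D(x)$, and the main term of \eqref{eq:sumR} is $\int_{\sqrt X}^XD(x)\,dx$. The choice $\sigma=1+1/\log x$ shows that $D(x)\ll(\log x)^2$ for $x\geq2$, so lowering the limit of integration to $2$ costs $O(T^{1/2}L^2)$. Since $\varepsilon$ may be taken arbitrarily small, the theorem follows. \qed

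\section{Numerical Data}\label{sec:data}

We close with a check, on which the proofs do not depend. Let $\kappa/3$ be the coefficient of $u^3$ in $\log(u\zeta(1+u))$, so that $\kappa\approx0.05169$. The minimum in Theorem \ref{thm:closed} is attained at $\sigma=1+2/\lambda+O(\lambda^{-3})$, and hence
\[
D(x)=\frac{e^2-5}2\lambda^2+(6-2e^2)\eta+\frac{8e^2\kappa}{3\lambda}+O\left(\frac1{\lambda^2}\right).
\]
Integrating recovers $\alpha_{-2}$, $\alpha_{-1}$ and $\alpha_0$. It also gives $\alpha_1=\frac83e^2\kappa\approx1.02$, which is the value tabulated in \cite{HLP}.

\end{document}
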